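\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{co}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{re}{Remark}[section]
\newcommand\proof{{\sl Proof. }}
\newcommand{\qed}{\hspace*{\fill}\hbox{$\Box$}\vspace{2ex}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title{ACM Bundles on General Hypersurfaces -- Clifford Algebras, Matrix Factorizations and Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest rank of a non-split arithmetically Cohen--Macaulay bundle on a smooth
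hypersurface of dimension $n$ and degree at least three. A point gives such a bundle of rank
$2^{n-1}$, and this was expected to be the minimum on a general hypersurface of large degree.
We show that, in characteristic different from two, it is never the minimum if $n\ge 8$.
For large degree the minimum is exponentially smaller. The corresponding question for maximal
Cohen--Macaulay modules over the completed cone is answered in all dimensions over $\CC$: the
minimum equals $2^{n-1}$ exactly for $n\le 2$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X\subset\PP^{n+1}$ be a smooth hypersurface defined by a form $f$ of degree $d\ge2$. A vector
bundle $E$ on $X$ is called arithmetically Cohen--Macaulay (ACM) if $H^i(X,E(j))=0$ for $0<i<n$ and
all $j$. It is called split if it is a direct sum of bundles $\OO_X(j)$. Let $r(X)$ be the least
rank of a non-split ACM bundle. Let $\hat r(X)$ be the least rank of a non-free maximal
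Cohen--Macaulay module over the completed local ring at the vertex of the cone over $X$. The
syzygies of a point of $X$ give
\[ \hat r(X)\ \le\ r(X)\ \le\ 2^{n-1}. \]
This paper is concerned with the following problems:
\begin{enumerate}
\item Is $r(X)=2^{n-1}$ for a very general hypersurface of large degree?
\item Is $\hat r(X)=2^{n-1}$ for such a hypersurface?
\item Does the smallest graded matrix factorization of a general form come from writing the form
as a sum of products?
\end{enumerate}
The link between these problems is Eisenbud's correspondence between maximal Cohen--Macaulay
modules and matrix factorizations (\cite{Eis}). An expression $f=u_1v_1+\dots+u_lv_l$ with $l\ge2$
yields a factorization of size $2^{l-1}$ and a module of rank $2^{l-2}$. A general complex form of
degree $d\ge 2n$ needs $l=n+1$ products (\cite{BBOV}), and this is the number obtained from a
point. So the standard construction cannot do better than $2^{n-1}$. The conjecture that
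Problem~1 has an affirmative answer is, to our knowledge, due to Faenzi (\cite{Fae}).

For arbitrary smooth $X$, Buchweitz, Greuel and Schreyer conjectured the much weaker bound
$\hat r(X)\ge 2^{\lfloor (n-1)/2\rfloor}$ (\cite{BGS}, see also \cite{BW}). Most of the work on
$r(X)$ concerns lower bounds. ACM bundles of rank two or three split if $n\ge5$ (\cite{Kle},
\cite{Tri}), and there are splitting theorems for general threefolds and fourfolds (\cite{MRR1},
\cite{MRR2}, \cite{RT1}). Erman proved that sums of products give the smallest factorizations if
the degree and the number of products are fixed and the factors are generic forms in sufficiently
many variables. Faenzi and Pons-Llopis observed that this fails for special forms, such as
Pfaffians (see \cite{Erm} for both results).

Here we improve the upper bound. The numerical idea behind our graded examples belongs to Iyengar
and Walker (\cite{IW}). They used multiplication by a symplectic $2$-form on an exterior algebra to
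construct free complexes that are smaller than the Koszul complex. We replace the exterior algebra
by a Clifford algebra read off from the equation of $X$ near a point. Left multiplication then
factorizes the equation, as it does for quadrics (\cite{BEH}), and the $2$-form can still act from
the right. Over the completed cone we use two determinantal identities instead.

We obtain the following results, always in characteristic different from two:
\begin{enumerate}
\item If $n\ge8$ and $d\ge3$, then $r(X)<2^{n-1}$ for every smooth $X$. In characteristic zero
$r(X)\le\binom{n+1}{\lfloor (n+1)/2\rfloor}$ (Theorem \ref{T1}).
\item If $d\ge3$ and $d>(n+2)/22$, then $r(X)\le 1.5\cdot1.961^n$ in characteristic zero. There is
an exponential saving in odd characteristic as well (Theorem \ref{T2}).
\item If $n\ge3$ and $d\ge4$, then $\hat r(X)<2^{n-1}$. For large $d$ we have
$\hat r(X)\le 2^{n-\lfloor (n+2)/4\rfloor}$ (Theorem \ref{T3}).
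\end{enumerate}
In particular, Problems 1 and 3 have a negative answer in every dimension $n\ge8$ (Theorem
\ref{T1}, Corollary \ref{C1}), and Problem 2 is settled in all dimensions (Corollary \ref{C2}).
Table 1 lists the bounds for $n\le12$. We do not decide Problem 1 for $3\le n\le7$, and we do not
determine $r(X)$ or $\hat r(X)$. All our examples are consistent with the conjecture of Buchweitz,
Greuel and Schreyer.

\section{Matrix factorizations and ACM bundles}

In this section we reduce the problems to a computation at the origin. Let $k$ be an algebraically
closed field with $\chr k\ne2$. Let $S$ be the polynomial ring over $k$ in $n+2$ variables, $n\ge1$,
and $\hat S$ the corresponding ring of formal power series. The letter $A$ stands for $S$ or
$\hat S$, and $\fm\subset A$ is the ideal generated by the variables. Throughout, $f\in S$ is a
form of degree $d\ge2$ which defines a smooth hypersurface $X$.

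A {\em matrix factorization} of $w\in\fm$ is a free $A$-module $F=F^0\oplus F^1$ of finite rank
together with an odd endomorphism $D$ such that $D^2=w$. We allow $w=0$. The factorization is {\em
reduced} if $D(F)\subset\fm F$, and its {\em size} is the rank of $F^0$. If $A=S$ and $w\in S_d$, we
call $F$ {\em graded} if $F^0$ has a homogeneous basis with degrees in $\ZZ$, $F^1$ has one with
degrees in $\frac d2+\ZZ$, and $D$ is homogeneous of degree $\frac d2$.

Since $w\in\fm$, the map $D$ induces a differential on $F/\fm F$. We put
\[ \beta(F):=\dim_k H(F/\fm F,D). \]
Let $F$ and $G$ be factorizations of $w$ and $w'$, and let $\sigma$ be the parity involution of
$F$. Then $D_F\otimes1+\sigma\otimes D_G$ makes $F\otimes_A G$ a factorization of $w+w'$. It is
graded if $F$ and $G$ are. The K\"unneth formula gives
\begin{equation}\label{Ekun}
\beta(F\otimes G)=\beta(F)\,\beta(G).
\end{equation}

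\begin{ex}\label{Exprod}{\rm
For $u,v\in\fm$ let $P(u,v)$ be the module $A\oplus A$ with
$D=\left(\begin{smallmatrix}0&u\\ v&0\end{smallmatrix}\right)$. This is a factorization of $uv$ with
$\beta=2$. It is graded if $u\in S_e$ and $v\in S_{d-e}$. By (\ref{Ekun}), a sum of $l$ such
products has a factorization with $\beta=2^l$.}
\end{ex}

\begin{theo}[Eisenbud]\label{TE}
Let $F\ne0$ be a reduced matrix factorization of $f$, graded if $A=S$. Then the two-periodic
complex $F/fF$ is exact. The cokernels $M_0$ of $D:F^1\to F^0$ and $M_1$ of $D:F^0\to F^1$ are
non-free maximal Cohen--Macaulay modules over $A/(f)$.
\end{theo}
\proof See \cite[Sections 5 and 6]{Eis}. \qed

\begin{pr}\label{P1}
Let $F$ be a matrix factorization of $f$, graded if $A=S$, with $\beta(F)>0$. Then $F$ has a reduced
direct summand of size $\beta(F)/2$. Moreover,
\[ r(X)\le \tfrac14\beta(F)\quad\mbox{if } A=S,\qquad\qquad
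   \hat r(X)\le\tfrac14\beta(F)\quad\mbox{if } A=\hat S. \]
\end{pr}
\proof
Suppose that one of the two components of $D$ has a unit as an entry. After a change of bases,
homogeneous if $A=S$, this component is ${\rm diag}(1,\varphi)$. The other component is then
${\rm diag}(f,\psi)$. Omitting the summand of size one does not change $\beta$. Hence we may assume
that $F$ is reduced. Since $f\neq0$, both $F^0$ and $F^1$ now have rank $s=\beta(F)/2$.

By Theorem \ref{TE} there is an exact sequence $0\to M_1\to (A/(f))^s\to M_0\to0$. So one of the
non-free modules $M_0,M_1$, say $M$, has rank at most $s/2$. This proves the claim for $A=\hat S$.
If $A=S$, then $M$ is graded. The associated sheaf $E$ is locally free because $X$ is smooth.
Since $M$ has depth $n+1\ge2$, the bundle $E$ is ACM and $M=\bigoplus_jH^0(X,E(j))$. Therefore $E$
does not split.
\qed

\section{Matrix factorizations from Clifford algebras}

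Let $x=(x_1,\dots,x_m)$ be a tuple of linear forms, and let $q=(q_{ij})$ be a symmetric
$m\times m$ matrix with entries in $S_{d-2}$. We write
\[ q(x):=\sum_{i,j=1}^m q_{ij}x_ix_j . \]
This is a sum of $m$ products, so Example \ref{Exprod} gives a factorization with $\beta=2^m$. We
will now construct another one.

Let $C$ be the Clifford algebra over $S$ with generators $e_1,\dots,e_m$ and relations
\[ e_ie_j+e_je_i=2q_{ij}. \]
It is a free $S$-module with basis $e_{i_1}\cdots e_{i_p}$, $i_1<\dots<i_p$, and it carries the usual
parity. We give each $e_i$ the degree $\frac d2-1$, so that the relations are homogeneous. With
$l=\lfloor m/2\rfloor$ put
\[ \xi:=x_1e_1+\dots+x_me_m,\qquad \omega:=e_1e_2+e_3e_4+\dots+e_{2l-1}e_{2l}. \]
Then $\xi$ is odd of degree $\frac d2$ and satisfies $\xi^2=q(x)$, while $\omega$ is even of degree
$d-2$. We use the same symbol $\omega$ for the corresponding element of the exterior algebra
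$\Lambda=\Lambda(k^m)$ and define
\[ c_m:=\dim_k\Lambda/\Lambda\omega\ >0 . \]

\begin{pr}\label{P2}
If $d\ge3$, then $q(x)$ has a graded matrix factorization $L(q,x)$ with $\beta(L(q,x))=2c_m$.
\end{pr}
\proof
Let $L(q,x):=C\oplus C$, where in the second summand the parity is reversed and all degrees are
raised by $\frac d2-2$. Define
\[ D(a,b):=(\xi a+b\omega,\ -\xi b). \]
This map is odd and homogeneous of degree $\frac d2$. By associativity
\[ D^2(a,b)=\big(\xi^2a+\xi(b\omega)-(\xi b)\omega,\ \xi^2b\big)=q(x)\,(a,b). \]
Since $d\ge3$, all $q_{ij}$ lie in $\fm$. Hence $C/\fm C=\Lambda$, and $\xi$ maps to zero. The induced
differential on $\Lambda\oplus\Lambda$ is $(a,b)\mapsto(b\omega,0)$. Its homology is the direct sum of
the kernel and the cokernel of multiplication by $\omega$, and both have dimension $c_m$.
\qed

The following count is the one used in \cite{IW}. We include a proof.

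\begin{lm}\label{L1}
If $\chr k=0$ or $m\le9$, then
\[ c_m=\binom{m+1}{\lfloor (m+1)/2\rfloor}. \]
In particular, $c_8=126$.
\end{lm}
\proof
We have $c_{2l+1}=2c_{2l}$ and $\binom{2l+2}{l+1}=2\binom{2l+1}{l}$, so we may assume $m=2l$. Put
$\eta_i=e_{2i-1}e_{2i}$. As a module over $k[\eta_i]/(\eta_i^2)$, the exterior algebra on
$e_{2i-1},e_{2i}$ is the sum of one free module of rank one and two copies of $k$. Let
\[ B_j:=k[\eta_1,\dots,\eta_j]/(\eta_1^2,\dots,\eta_j^2),\qquad
   b_j:=\dim_k B_j/(\eta_1+\dots+\eta_j). \]
Taking the tensor product over $i=1,\dots,l$ we obtain
\begin{equation}\label{Ec}
c_{2l}=\sum_{j=0}^l\binom lj2^{l-j}\,b_j .
\end{equation}
We claim that $b_j=\binom{j}{\lfloor j/2\rfloor}$ for all $j$ that occur.

In characteristic zero, $B_j$ is the $j$-th tensor power of the standard representation of
$\mathfrak{sl}_2$, with raising operator $\eta_1+\dots+\eta_j$. So $b_j$ is the number of irreducible
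summands. This is the sum of the multiplicities of the weights $0$ and $1$, which proves the claim.

If $m\le9$, then $j\le4$. For $j\geq1$, elimination of $\eta_j$ shows that $b_j$ is the dimension of
the quotient of $B_{j-1}$ by $2\sum_{a<b<j}\eta_a\eta_b$. Since $2\ne0$ in $k$, we get
$b_0,\dots,b_4=1,1,2,3,6$, as claimed.

Finally, $\binom{j}{\lfloor j/2\rfloor}$ is the constant term of $(1+z)(z+z^{-1})^j$. By (\ref{Ec}),
$c_{2l}$ is the constant term of $(1+z)(2+z+z^{-1})^l=z^{-l}(1+z)^{2l+1}$, which is
$\binom{2l+1}{l}$.
\qed

\begin{re}{\rm
In characteristic two $\omega^2=0$ in $\Lambda$. Then $2c_m\ge2^m$, and the construction gives no
improvement.}
\end{re}

\section{ACM bundles associated with a point}

Now we apply Proposition \ref{P2} to the tangent directions at a point of $X$. We state the normal
form with two groups of variables, since this version is needed again in Section \ref{Scone}.

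\begin{lm}\label{L2}
Let $m_1,m_2\ge0$ and $m=m_1+m_2\le n$. There are coordinates $t,y,x_1,\dots,x_n$ such that
\begin{equation}\label{Enf}
f=yg+\sum_{i=m+1}^n x_ih_i+q'(x')+q''(x''),
\end{equation}
where $x'=(x_1,\dots,x_{m_1})$ and $x''=(x_{m_1+1},\dots,x_m)$. Here $g,h_i\in S_{d-1}$, the
coefficient of $t^{d-1}$ in $g$ is $1$, and $q',q''$ are symmetric matrices with entries in
$S_{d-2}$.
\end{lm}
\proof
Choose the coordinates such that $(1:0:\dots:0)$ lies on $X$ and has the tangent hyperplane $y=0$.
After rescaling $y$ we have $f\equiv t^{d-1}y$ modulo $(y,x_1,\dots,x_n)^2$. Hence $f=yg+f_0$, where
$g$ is as required and $f_0\in k[t,x_1,\dots,x_n]$ lies in $(x_1,\dots,x_n)^2$.

The coefficient of $t^{d-2}$ in $f_0$ is a quadratic form in the $x_i$. We make it diagonal by a
linear change of these variables. The monomials of $f_0$ which contain some $x_i$ with $i>m$ give
the sum in (\ref{Enf}). Every other monomial either equals $t^{d-2}x_i^2$ or has degree at least
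three in $x_1,\dots,x_m$. In both cases it is divisible by a product of two, possibly equal, variables of the same
group. Collecting these monomials gives $q'$ and $q''$.
\qed

\begin{theo}\label{T1}
Let $X$ be a smooth hypersurface of dimension $n\ge8$ and degree $d\ge3$. Then
\[ r(X)\ \le\ 126\cdot2^{n-8}\ <\ 2^{n-1}. \]
If $\chr k=0$, then
\[ r(X)\ \le\ \binom{n+1}{\lfloor (n+1)/2\rfloor}. \]
\end{theo}
\proof
Apply Lemma \ref{L2} with $m_1=m$ and $m_2=0$. Then
\[ F:=P(y,g)\otimes P(x_{m+1},h_{m+1})\otimes\dots\otimes P(x_n,h_n)\otimes L(q',x') \]
is a graded factorization of $f$. By (\ref{Ekun}) and Proposition \ref{P2} we have
$\beta(F)=2\cdot2^{n-m}\cdot2c_m$. Proposition \ref{P1} yields $r(X)\le2^{n-m}c_m$. The two
assertions follow from Lemma \ref{L1} with $m=8$ and $m=n$.
\qed

\begin{re}{\rm
By Stirling's formula, the ratio of the second bound to $2^{n-1}$ is asymptotic to
$\sqrt{32/(\pi n)}$. Using two groups with $m_1+m_2=n$, the same proof gives
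$r(X)\le2c_{m_1}c_{m_2}$. Hence $r(X)=O(2^n/n)$ in characteristic zero, uniformly in $d\ge3$.}
\end{re}

\section{Hypersurfaces of large degree}

If the degree is large, we can use many groups of variables at once. Choose $s$ disjoint tuples
$x^{(1)},\dots,x^{(s)}$ among the $n+2$ variables, and denote the remaining variables by
$z_1,\dots,z_l$. A monomial of degree greater than $s$ is divisible by some $z_j$ or by a product of
two variables of the same tuple. Thus, for $d>s$,
\begin{equation}\label{Eblocks}
f=\sum_{j=1}^l z_jh_j+\sum_{a=1}^s q_a(x^{(a)})
\end{equation}
with $h_j\in S_{d-1}$ and symmetric matrices $q_a$ with entries in $S_{d-2}$.

\begin{theo}\label{T2}
Let $X$ be a smooth hypersurface of dimension $n$ and degree $d\ge3$. If $m\geq1$, $sm\le n+2$ and
$0\le s<d$, then
\[ r(X)\ \le\ 2^n\Big(\frac{2c_m}{2^m}\Big)^{s}. \]
In particular:
\begin{enumerate}
\item If $d>(n+2)/8$, then $r(X)\le 2^n\,(63/64)^{\lfloor (n+2)/8\rfloor}$.
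\item If $\chr k=0$ and $d>(n+2)/22$, then $r(X)\le1.5\cdot1.961^n$.
\end{enumerate}
\end{theo}
\proof
Use (\ref{Eblocks}) with tuples of length $m$. The tensor product of all $P(z_j,h_j)$ and all
$L(q_a,x^{(a)})$ is a graded factorization of $f$ with $\beta=2^{n+2-sm}(2c_m)^s$. Proposition
\ref{P1} gives the general bound.

For {\it 1.}\ take $m=8$ and $s=\lfloor (n+2)/8\rfloor$. For {\it 2.}\ take $m=22$ and
$s=\lfloor(n+2)/22\rfloor\ge(n-19)/22$. By Lemma \ref{L1},
\[ \theta:=\frac{2c_{22}}{2^{22}}=\frac{2704156}{4194304}. \]
One has $2\theta^{1/22}<1.961$ and $\theta^{-19/22}<1.5$, and the assertion follows.
\qed

\begin{co}\label{C1}
Let $f$ be a general complex form of degree $d\ge2n$ in $n+2$ variables, $n\ge8$. Every graded
factorization of $f$ obtained from a sum of products as in Example \ref{Exprod} has size at least
$2^n$. However, $f$ has a non-zero reduced graded factorization of size at most
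\[ \min\Big\{\,2\binom{n+1}{\lfloor (n+1)/2\rfloor},\ 3\cdot1.961^n\Big\}\ <\ 2^n . \]
\end{co}
\proof
By the main theorem of \cite{BBOV}, the least number of products of forms of positive degree whose
sum is a general form $f$ equals the least codimension in $\PP^{n+1}$ of a linear subspace of $X$.
A general hypersurface of degree $d\ge2n$ contains no line, so this number is $n+1$. This proves the
first assertion. For the second we apply Proposition \ref{P1} to the factorizations constructed in
Theorems \ref{T1} and \ref{T2}. The strict inequality follows from $c_8<2^7$ and $c_{m+1}\le2c_m$.
\qed

\section{Modules over the completed cone}\label{Scone}

In this section we drop the grading. Then groups of two or three variables already give a saving.
The reason is that $q(x)+\det q$ is a small determinant. For $m=2$ we have
\begin{equation}\label{E2}
q(x)+\det q=(q_{22}+x_1^2)(q_{11}+x_2^2)-(q_{12}-x_1x_2)^2 .
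\end{equation}
For $m=3$ we have
\begin{equation}\label{E3}
q(x)+\det q=\det(q+K),\qquad
K=\begin{pmatrix}0&-x_3&x_2\\ x_3&0&-x_1\\ -x_2&x_1&0\end{pmatrix}.
\end{equation}
Indeed, $\det(q+K)=\det q+\tr(\adj(q)K)+\tr(q\adj(K))+\det K$. The second and the fourth term vanish
because $q$ is symmetric and $K$ is skew-symmetric, and $\adj(K)=(x_ix_j)$. For $q=0$ these
determinants give small differential modules of the kind studied in \cite{BE} and \cite{BV}.

The next lemma shows that the extra term $\det q$ can be absorbed by a formal perturbation.

\begin{lm}\label{L3}
Suppose that
\[ f=\sum_{j=1}^lu_jv_j+\sum_{a=1}^sq_a(x^{(a)}), \]
where $u_j\in S_{d_j}$ and $v_j\in S_{d-d_j}$ with $0<d_j<d$, each $x^{(a)}$ is a tuple of $m_a$
linear forms, and each $q_a$ is a symmetric matrix with entries in $S_{d-2}$. Assume that
\begin{itemize}
\item[(i)] $m_a(d-2)>d$ for all $a$, and
\item[(ii)] $\fm^{d+1}$ lies in the ideal $I$ generated by the $u_j$, the $v_j$ and all products
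$x^{(a)}_ix^{(a)}_{i'}$.
\end{itemize}
Then there are $\hat u_j,\hat v_j\in\fm\subset\hat S$ and symmetric matrices $\hat q_a$ with entries
in $\fm\subset\hat S$ such that
\[ f=\sum_{j=1}^l\hat u_j\hat v_j+\sum_{a=1}^s\big(\hat q_a(x^{(a)})+\det\hat q_a\big). \]
\end{lm}
\proof
Denote the right hand side of the last equation by $\Phi(\hat u,\hat v,\hat q)$. Call
$(\hat u,\hat v,\hat q)$ admissible if it differs from $(u,v,q)$ only by terms of degrees greater
than $d_j$, $d-d_j$ and $d-2$, respectively. By (i) we have $f-\Phi(u,v,q)\in\fm^{d+1}$.

Suppose that $(\hat u,\hat v,\hat q)$ is admissible and $f-\Phi(\hat u,\hat v,\hat q)\in\fm^{d+e}$ for
some $e\ge1$. Let $\rho$ be the component of degree $d+e$ of this difference. By (ii),
\[ \rho=\sum_j\big(\delta u_j\,v_j+u_j\,\delta v_j\big)+\sum_a\delta q_a(x^{(a)}) \]
with $\delta u_j\in S_{d_j+e}$, $\delta v_j\in S_{d-d_j+e}$ and symmetric matrices $\delta q_a$ with
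entries in $S_{d-2+e}$. We add these corrections to $(\hat u,\hat v,\hat q)$. The result is again
admissible. The products and the terms $\hat q_a(x^{(a)})$ together change by $\rho$ modulo
$\fm^{d+e+1}$. The determinant of $\hat q_a$ changes by an element of $\fm^{m_a(d-2)+e}$, which lies
in $\fm^{d+e+1}$ by (i). So the new difference lies in $\fm^{d+e+1}$.

The process converges in $\hat S$. Since (i) implies $d\geq3$ when $s>0$, all entries of the limit
lie in $\fm$.
\qed

Condition (i) means $d\ge4$ for $m_a=3$ and $d\ge5$ for $m_a=2$.

\begin{theo}\label{T3}
Let $X$ be a smooth hypersurface of dimension $n$ and degree $d$.
\begin{enumerate}
\item If $n\ge3$ and $d\ge4$, then $\hat r(X)\le3\cdot2^{n-3}$.
\item If $n\ge4$ and $d\ge5$, then $\hat r(X)\le2^{n-2}$.
\item If $d\ge5$ and $d>(n+2)/2$, then $\hat r(X)\le2^{n-\lfloor (n+2)/4\rfloor}$.
\end{enumerate}
\end{theo}
\proof
{\it 1.} We use (\ref{Enf}) with $m_1=3$ and $m_2=0$. The ideal $I$ contains $y$, $g$,
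$x_4,\dots,x_n$ and $(x_1,x_2,x_3)^2$. Since $g$ is monic of degree $d-1$ in $t$, the ring $S/I$ is
spanned by monomials of degree at most $d-2$ in $t$ and at most one in $x'$. Hence Lemma \ref{L3}
applies. Together with (\ref{E3}) it gives
\[ f=\hat u_1\hat v_1+\dots+\hat u_{n-2}\hat v_{n-2}+\det M \]
for a $3\times3$ matrix $M$ with entries in $\fm$. The pair $(M,\adj M)$ is a reduced factorization
of $\det M$ with $\beta=6$. So $f$ has a factorization with $\beta=6\cdot2^{n-2}$, and we apply
Proposition \ref{P1}.

{\it 2.} We use (\ref{Enf}) with $m_1=m_2=2$. Now $S/I$ is spanned by monomials of degree at most
$d-2$ in $t$ and at most one in each of $x'$ and $x''$. Their total degree is at most $d$, so Lemma
\ref{L3} applies. By (\ref{E2}), each of the two groups contributes one product and one square. Two
squares combine to one product, since $k$ contains $\sqrt{-1}$. Thus $f$ is a sum of $(n-3)+3=n$
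products of elements of $\fm$. The claim follows from Example \ref{Exprod} and Proposition \ref{P1}.

{\it 3.} Let $p=\lfloor(n+2)/4\rfloor$. We use (\ref{Eblocks}) with $s=2p<d$ pairs of variables. Then
$I\supset\fm^{s+1}$, so Lemma \ref{L3} applies. As in {\it 2.}, every two pairs contribute three
products. Hence $f$ is a sum of $(n+2-4p)+3p=n+2-p$ products of elements of $\fm$, and
$\hat r(X)\le2^{n-p}$.
\qed

\begin{co}\label{C2}
Let $X$ be a very general complex hypersurface of dimension $n$ and degree $d\ge4$. Then
$\hat r(X)=2^{n-1}$ if and only if $n\le2$.
\end{co}
\proof
For $n\ge3$ use Theorem \ref{T3}. The case $n=1$ is trivial.

The case $n=2$ is classical, and we recall the argument. Let $Y$ be the blow-up of the closed point
of the spectrum of $\hat S/(f)$. It is regular, and its exceptional divisor is $X$, with conormal
bundle $\OO_X(1)$. Since $H^1(X,\OO_X(j))=0$ for all $j$, Grothendieck's existence theorem shows that
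$\Pic Y\to\Pic X$ is injective. By the Noether--Lefschetz theorem $\Pic X$ is generated by
$\OO_X(1)$. So $\Pic Y$ is generated by the class of $X$, and $\Pic(Y\setminus X)=0$. Hence
$\hat S/(f)$ is factorial, and all its maximal Cohen--Macaulay modules of rank one are free.
\qed

\begin{re}{\rm
It is conjectured that ACM bundles of rank three split on a general threefold of large degree (see
\cite{RT2}). By Theorem \ref{T3}, the completed cone over every smooth threefold of degree $d\ge4$
has a non-free maximal Cohen--Macaulay module of rank at most three. So the ungraded analogue of
that statement is false.}
\end{re}

The following table collects our bounds in small dimensions. The last row is the lower bound
conjectured in \cite{BGS}.

\vspace{2ex}
\noindent{\bf Table 1: Ranks on a smooth hypersurface of dimension $n$ and degree $d\ge7$ in
characteristic zero}
\begin{center}
\renewcommand{\arraystretch}{1.4}
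\begin{tabular}{|l||c|c|c|c|c|c|c|c|c|c|}\hline
$n$ & 3&4&5&6&7&8&9&10&11&12\\ \hline\hline
$2^{n-1}$ & 4&8&16&32&64&128&256&512&1024&2048\\ \hline
$r(X)\le$ & 4&8&16&32&64&126&252&462&924&1716\\ \hline
$\hat r(X)\le$ & 3&4&8&16&32&64&128&128&256&512\\ \hline
$2^{\lfloor(n-1)/2\rfloor}$ & 2&2&4&4&8&8&16&16&32&32\\ \hline
\end{tabular}
\end{center}

\end{document}
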